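\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\K}{\mathsf{K}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\iSL}{\mathsf{iSL}}
\newcommand{\iGL}{\mathsf{iGL}}
\newcommand{\IL}{\mathsf{IL}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\GLS}{\mathsf{GLS}}
\newcommand{\GiSL}{\mathsf{G4iSLt}}
\newcommand{\Vars}{\mathrm{Vars}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Wit}{\mathrm{Wit}}
\newcommand{\To}{\Rightarrow}
\newcommand{\sees}{\mathrel{\lhd}}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\begin{document}

\title{Uniform interpolation by finite types for modal logics K, GL, and iSL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a logic with uniform interpolation, quantifiers over propositional
variables can be expressed by ordinary formulas. We construct these formulas by
a recursion on sets of subformulas, and verify them with a single product of
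Kripke models, for three logics: (1)~the modal logic K; (2)~G\"odel-L\"ob logic
GL, where no fixed point argument is needed; and (3)~intuitionistic strong
L\"ob logic iSL, where the construction consists of two equations. The proof
uses neither terminating proof search nor bounded bisimulations, and gives
circuits of singly exponential size. It also extends to intuitionistic
G\"odel-L\"ob logic iGL.
\end{abstract}

\section{Introduction}

Uniform interpolation asks for interpolants that depend on only one side of an
implication. Given a formula $\phi$ and a variable $p$, it asks for a strongest
$p$-free consequence $\exists p\phi$ of $\phi$, and for a weakest $p$-free
formula $\forall p\phi$ that implies $\phi$.

Pitts~\cite{Pit92} proved that these formulas exist in intuitionistic
propositional logic $\IL$. The case of G\"odel-L\"ob logic $\GL$ is due to
Shavrukov~\cite{Sha93}, and that of $\K$ to Ghilardi~\cite{Ghi95} and
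Visser~\cite{Vis96}. F\'er\'ee, van der Giessen, van Gool and
Shillito~\cite{FGGS24} gave mechanised proofs for sequent calculi for $\K$,
$\GL$ and intuitionistic strong L\"ob logic $\iSL$. The result for $\iSL$ was
new, and was also obtained semantically by Visser and Litak~\cite{VL24}.

Two methods account for these proofs. The syntactic one follows a terminating
proof search. For $\iSL$, the construction in~\cite{FGGS24} has 26 clauses,
terminates by a multiset ordering, and is verified by induction on derivations.
For $\GL$, it corrects a construction of B\'\i lkov\'a~\cite{Bil22} and needs a
fixed point equivalence and a careful treatment of contraction. A recent
variant for provability logics uses non-wellfounded proofs and solves systems
of modal equations~\cite{SS26}. The semantic
method~\cite{GZ95,Vis96,GR18,VL24} bounds the depth of the interpolant. It
develops bounded bisimulations and their characteristic formulas, and then
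proves a combinatorial lemma that turns a bounded bisimulation into a full one;
see~\cite{Goo25} for a survey.

In this article, we give a shorter proof of the three theorems
of~\cite{FGGS24}. A \emph{type} is a locally consistent set of subformulas of
$\phi$. For each type $t$ we write down $p$-free formulas $E_t$ and $A_t$, and
say that a world \emph{fits} $t$ if it forces $E_t$ but not $A_t$. The pairs
$(t,w)$ such that $w$ fits $t$, related componentwise, form a model in which
$(t,w)$ has type $t$ and forces the same $p$-free formulas as $w$. Uniform
interpolation follows at once (Section~\ref{sec:prelim}). What remains for each
logic is to define $E_t$ and $A_t$ (Sections~\ref{sec:K}--\ref{sec:iSL}). The
main point is the intuitionistic one: $E_t$ says that wherever $A_t$ becomes
true, $E_u$ holds for a strictly larger type $u$. This makes the recursion
terminate, and it ensures that a world fits any \emph{maximal} $u$ for which it
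forces $E_u$. Readers interested only in $\iSL$ can skip Sections~\ref{sec:K}
and~\ref{sec:GL}. Section~\ref{sec:iGL} adds the case of $\iGL$, which is left
open in~\cite{FGGS24,VL24} and for which we know of no earlier proof.

Several ingredients come from earlier work. The simultaneous recursion on $E$
and $A$, and the combination $E\to A$, are Pitts'. Our formulas are patterned
on de Jongh's formulas for the points of a finite model~\cite{Jon68} and on
Fine's normal forms~\cite{Fin75}; for $\K$ they amount to the known normal form
construction. Models made of pairs of a type and a world occur
in~\cite{Vis96,VL24}, where the pairs are selected by bounded bisimulations.
Counting boxed formulas and truncating a recursive call, as we do for $\GL$,
occur in~\cite{Bil22}. Our contribution is to select the pairs by explicit
formulas, whose correctness can be read off from their definition. The proof
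has not been mechanised.

\section{Kripke models and uniform interpolation}\label{sec:prelim}

Formulas are built from variables and $\bot$ by $\wedge,\vee,\to$ and $\Box$.
We put $\neg\phi:=\phi\to\bot$ and $\top:=\neg\bot$, and classically
$\Diamond\phi:=\neg\Box\neg\phi$. Classically, $\wedge$ and $\vee$ may equally
be read as abbreviations. Empty conjunctions are $\top$ and empty disjunctions
are $\bot$. The set of variables of $\phi$ is $\Vars(\phi)$.

All our logics contain $\Box(p\to q)\to(\Box p\to\Box q)$ and are closed under
modus ponens, necessitation and substitution. The least such extension of
classical logic is $\K$, and $\GL$ adds $\Box(\Box p\to p)\to\Box p$. The least
such extension of $\IL$ containing $(\Box p\to p)\to p$ is $\iSL$. Below, $L$
is one of these three logics.

\subsection{Kripke models}

A \emph{model} is a finite set of worlds with a preorder $\le$, a relation $R$
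such that $w\le w'\mathrel{R}v'\le v$ implies $wRv$, and a valuation that is
upward closed for $\le$. Forcing is as usual: $w\Vdash\alpha\to\beta$ if every
$v\ge w$ that forces $\alpha$ forces $\beta$, and $w\Vdash\Box\alpha$ if every
$v$ with $wRv$ forces $\alpha$. Every formula is persistent along $\le$. A
model is
\begin{itemize}
\item a \emph{$\K$-model} if $\le$ is equality;
\item a \emph{$\GL$-model} if $\le$ is equality and $R$ is transitive and
irreflexive;
\item an \emph{$\iSL$-model} if $R$ is transitive, irreflexive and contained
in $\le$.
\end{itemize}
We use two published completeness results.

\begin{fact}[\cite{CZ97} for $\K$ and $\GL$; \cite{VZ19} for $\iSL$]\label{fact:kripke}
We have $\vdash_L\phi$ if and only if $\phi$ is forced at every world of every
$L$-model.\footnote{Some sources only require that $w\le w'\mathrel{R}v$ imply
$wRv$. Replacing $R$ by `$R$ followed by $\le$' then gives a model in our
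sense. This changes no truth value, and preserves transitivity, irreflexivity
and inclusion in $\le$.}
\end{fact}

The sequent calculi considered in~\cite{FGGS24} are $\KS$ for $\K$, $\GLS$ for
$\GL$, and the single-conclusion calculus $\GiSL$ for $\iSL$. We do not need
their rules.

\begin{fact}[\cite{SV82} for $\KS$ and $\GLS$; \cite{SGGI23} for $\GiSL$]\label{fact:seq}
A sequent $\Gamma\To\Delta$ is derivable in the calculus for $L$ if and only if
$\vdash_L\bigwedge\Gamma\to\bigvee\Delta$.
\end{fact}

Fact~\ref{fact:seq} serves only to translate our results into statements about
sequents. Neither fact contains an interpolation argument: the analogues of
both hold for $\mathsf{S4}$, which lacks uniform interpolation~\cite{GZ95b}.

\subsection{Uniform interpolation}

\begin{definition}\label{def:UIP}
The logic $L$ has the \emph{uniform interpolation property} if for all $\phi$
and $p$ there are formulas $\exists p\phi$ and $\forall p\phi$ with:
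\begin{enumerate}
\item \emph{$p$-freeness:} their variables lie in $\Vars(\phi)\setminus\{p\}$;
\item \emph{implication:} $\vdash_L\phi\to\exists p\phi$ and
$\vdash_L\forall p\phi\to\phi$;
\item \emph{uniformity:} for $p$-free $\psi$, if $\vdash_L\phi\to\psi$ then
$\vdash_L\exists p\phi\to\psi$, and if $\vdash_L\psi\to\phi$ then
$\vdash_L\psi\to\forall p\phi$.
\end{enumerate}
\end{definition}

\begin{definition}[\cite{FGGS24}]\label{def:SUIP}
A calculus has the \emph{uniform interpolation property} if for all
$\Gamma\To\Delta$ and $p$ there are formulas $\mathsf{E}_p(\Gamma)$ and
$\mathsf{A}_p(\Gamma\To\Delta)$ with:
\begin{enumerate}
\item \emph{$p$-freeness:} their variables lie in $\Vars(\Gamma)\setminus\{p\}$
and $\Vars(\Gamma,\Delta)\setminus\{p\}$, respectively;
\item \emph{implication:} $\vdash\Gamma\To\mathsf{E}_p(\Gamma)$ and
$\vdash\Gamma,\mathsf{A}_p(\Gamma\To\Delta)\To\Delta$;
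\item \emph{uniformity:} if $\Pi,\Sigma$ are $p$-free and
$\vdash\Pi,\Gamma\To\Delta,\Sigma$, then
\begin{enumerate}
\item $\vdash\Pi,\mathsf{E}_p(\Gamma)\To\Delta,\Sigma$, provided that $\Delta$
is $p$-free, and
\item $\vdash\Pi,\mathsf{E}_p(\Gamma)\To\mathsf{A}_p(\Gamma\To\Delta),\Sigma$.
\end{enumerate}
\end{enumerate}
For $\GiSL$, the multiset $\Delta$ is a singleton and $\Sigma$ is empty.
\end{definition}

\begin{lemma}\label{lem:seq}
If $L$ has the uniform interpolation property, then so does its calculus.
\end{lemma}
\begin{proof}
Let $\gamma,\pi$ be the conjunctions of $\Gamma,\Pi$, and $\delta,\sigma$ the
disjunctions of $\Delta,\Sigma$. Put $\mathsf{E}_p(\Gamma):=\exists p\gamma$ and
$\mathsf{A}_p(\Gamma\To\Delta):=\forall p(\gamma\to\delta)$. By
Fact~\ref{fact:seq} we may argue in $L$, where the first two properties are
immediate. Suppose $\vdash_L\pi\wedge\gamma\to\delta\vee\sigma$. For (a), apply
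uniformity to $\gamma\to(\pi\to\delta\vee\sigma)$. For (b), apply it to
$\pi\wedge\neg\sigma\to(\gamma\to\delta)$. This gives
$\vdash_L\pi\to\forall p(\gamma\to\delta)\vee\sigma$, since either $L$ is
classical or $\sigma=\bot$.\qed
\end{proof}

\subsection{Types and their descriptions}\label{sec:types}

Fix a variable $p$ and a finite set $S$ of formulas that is closed under
subformulas. Let $Q$ be the set of variables in $S$ other than $p$. A
\emph{type} is a set $t\subseteq S$ such that, whenever the compound formula in
question lies in $S$:
\begin{itemize}
\item $\bot\notin t$; $\alpha\wedge\beta\in t$ iff both $\alpha,\beta$ are in
$t$; and $\alpha\vee\beta\in t$ iff at least one is;
\item if $\alpha\in t$, then $\alpha\to\beta\in t$ iff $\beta\in t$;
\item for $\K$ and $\GL$ only: if $\alpha\notin t$, then $\alpha\to\beta\in t$.
\end{itemize}
The letters $t,u$ range over types. Every world $w$ of an $L$-model has a type,
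$\tp(w):=\{\alpha\in S\mid w\Vdash\alpha\}$. We define two relations on types:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{|l|l|l|}
\hline
$L$ & $t\sqsubseteq u$ means & $t\sees u$ means\\
\hline
$\K$ & $t=u$ & $\alpha\in u$ for all $\Box\alpha\in t$\\
$\GL$ & $t=u$ & $\alpha,\Box\alpha\in u$ for all $\Box\alpha\in t$\\
$\iSL$ & $t\subseteq u$ & $t\subseteq u$, and $\alpha\in u$ for all $\Box\alpha\in t$\\
\hline
\end{tabular}
\end{center}
In an $L$-model, $w\le v$ implies $\tp(w)\sqsubseteq\tp(v)$, and $wRv$ implies
$\tp(w)\sees\tp(v)$. For $\Box\alpha\in S\setminus t$, put
\[
\Wit(t,\Box\alpha):=\{u\mid t\sees u,\ \Box\alpha\in u,\ \alpha\notin u\}.
\]
When $R$ is transitive and irreflexive, an $R$-maximal world among the
$R$-successors of $w$ that refute $\alpha$ forces $\Box\alpha$. Hence, for
$\GL$ and $\iSL$:
\begin{equation}\label{eq:wit}
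\text{if $\tp(w)=t$ and $\Box\alpha\in S\setminus t$, then $wRv$ for some $v$
with $\tp(v)\in\Wit(t,\Box\alpha)$.}
\end{equation}

\begin{definition}\label{def:descr}
Suppose that, for each type $t$, we have formulas $E_t$ and $A_t$ with variables
in $Q$. A world $w$ \emph{fits} $t$ if $w\Vdash E_t$ and $w\nVdash A_t$. The
formulas \emph{describe the types} if, in every $L$-model:
\begin{description}
\item[(D1)] every world fits its own type;
\item[(D2)] if $w\Vdash E_t$, then $w$ fits some $u\sqsupseteq t$;
\end{description}
and, whenever $w$ fits $t$:
\begin{description}
\item[(D3)] for $q\in Q$, we have $w\Vdash q$ iff $q\in t$;
\item[(D4)] if $wRv$, then $v\Vdash E_u$ for some $u$ with $t\sees u$;
\item[(D5)] if $\Box\alpha\in S\setminus t$, then some $v$ with $wRv$ fits some
$u$ with $t\sees u$, $\alpha\notin u$;
\item[(D6)] if $\alpha\to\beta\in S\setminus t$, then some $v\ge w$ fits some
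$u\sqsupseteq t$ with $\alpha\in u$, $\beta\notin u$.
\end{description}
\end{definition}

For $\K$ and $\GL$ we take $A_t:=\bot$. Then (D2) and (D6) hold automatically,
with $u=t$ and $v=w$.

\begin{lemma}\label{lem:product}
Suppose that $E_t,A_t$ describe the types. If $w$ fits $t$, then some world of
some $L$-model has type $t$ and forces the same $p$-free formulas as $w$.
\end{lemma}
\begin{proof}
Given an $L$-model, take as new worlds all pairs $(t,w)$ such that $w$ fits
$t$. Put
\begin{align*}
(t,w)\le(u,v)\ &\text{ iff }\ t\sqsubseteq u\text{ and }w\le v,\\
(t,w)\mathrel{R}(u,v)\ &\text{ iff }\ t\sees u\text{ and }wRv.
\end{align*}
Let $(t,w)$ force $p$ iff $p\in t$, and any other variable iff $w$ does. This
is an $L$-model. Indeed, $t\sqsubseteq t'\sees u'\sqsubseteq u$ implies
$t\sees u$; the relations $\sqsubseteq,\sees$ satisfy all the conditions that
$L$ imposes on $\le,R$ except irreflexivity; and irreflexivity is inherited
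from the second component.

The projection $(t,w)\mapsto w$ preserves $\le$ and $R$. It also lifts
successors. If $w\le v$, then $v\Vdash E_t$, so (D2) gives a pair
$(u,v)\ge(t,w)$. If $wRv$, then (D4) followed by (D2) gives a pair $(u,v)$ with
$(t,w)\mathrel{R}(u,v)$. By induction on formulas, $(t,w)$ and $w$ therefore
force the same $p$-free formulas.

Finally, we show by induction on $\chi\in S$ that $(t,w)\Vdash\chi$ iff
$\chi\in t$. For variables use the valuation and (D3), and for
$\bot,\wedge,\vee$ the definition of a type. If $\alpha\to\beta\in t$, then
every $u\sqsupseteq t$ containing $\alpha$ contains $\beta$, so
$(t,w)\Vdash\alpha\to\beta$. If $\Box\alpha\in t$, then every $u$ with
$t\sees u$ contains $\alpha$, so $(t,w)\Vdash\Box\alpha$. If $\alpha\to\beta$
or $\Box\alpha$ is not in $t$, then (D6) or (D5) supplies a pair showing that
$(t,w)$ does not force it.\qed
\end{proof}

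\begin{lemma}\label{lem:quant}
Let $S$ be the set of subformulas of $\phi$, and suppose that $E_t,A_t$
describe the types. Then the following formulas satisfy
Definition~\ref{def:UIP}:
\[
\exists p\phi:=\bigvee_{t\,:\,\phi\in t}E_t,\qquad\qquad
\forall p\phi:=\bigwedge_{t\,:\,\phi\notin t}(E_t\to A_t).
\]
\end{lemma}
\begin{proof}
Their variables lie in $Q$. For the other properties we use
Fact~\ref{fact:kripke}. By (D1), a world that forces $\phi$ forces
$\exists p\phi$, and a world that refutes $\phi$ refutes $\forall p\phi$. This
proves implication. Now let $\psi$ be $p$-free.

Suppose $\vdash_L\phi\to\psi$ and $w\Vdash\exists p\phi$. By (D2), $w$ fits a
type containing $\phi$. The world given by Lemma~\ref{lem:product} forces
$\phi$, hence $\psi$. So $w\Vdash\psi$.

Suppose $\vdash_L\psi\to\phi$ and $w\nVdash\forall p\phi$. Then some $v\ge w$
fits a type omitting $\phi$. The world given by Lemma~\ref{lem:product} refutes
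$\phi$, hence $\psi$. So $v\nVdash\psi$, and $w\nVdash\psi$.\qed
\end{proof}

By Lemmas~\ref{lem:seq} and~\ref{lem:quant}, it remains to describe the types
of each logic.

\section{Basic modal logic $\K$}\label{sec:K}

We begin with $\K$, where the recursion is on $S$ itself. In both classical
cases we write
$\lambda_t:=\bigwedge_{q\in Q\cap t}q\wedge\bigwedge_{q\in Q\setminus t}\neg q$.

\begin{definition}\label{def:K}
If $S=\emptyset$, put $E_\emptyset:=\top$. Otherwise, let $S'\subsetneq S$
consist of all subformulas of the formulas $\alpha$ with $\Box\alpha\in S$. Let
$E'$ denote the formulas already defined for $S'$, and put
\[
E_t:=\lambda_t\ \wedge\ \Box\bigvee_{t\sees u}E'_{u\cap S'}\ \wedge
\bigwedge_{\Box\alpha\in S\setminus t}\Diamond
\bigvee_{t\sees u,\ \alpha\notin u}E'_{u\cap S'}.
\]
\end{definition}

\begin{theorem}\label{thm:K}
The logic $\K$ and the calculus $\KS$ have the uniform interpolation property.
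\end{theorem}
\begin{proof}
We show by induction on $|S|$ that the $E_t$ describe the types. The case
$S=\emptyset$ is trivial. Otherwise, (D1) follows from (D1) for $S'$, and (D3)
holds because of $\lambda_t$.

Suppose $v\Vdash E'_{u\cap S'}$. By Lemma~\ref{lem:product} for $S'$, there is
a world $x$ with $\tp(x)\cap S'=u\cap S'$ that forces the same $p$-free
formulas as $v$. By (D1), $x$ fits $\tp(x)$, and hence so does $v$. The
conditions $t\sees u$ and $\alpha\notin u$ in Definition~\ref{def:K} depend only
on $u\cap S'$, so they pass from $u$ to $\tp(x)$. Thus the second and third
conjuncts of $E_t$ give (D4) and (D5).\qed
\end{proof}

\section{Classical provability logic $\GL$}\label{sec:GL}

For $\GL$ we keep $S$ fixed and let the set $b(t)$ of boxed formulas in $t$
grow. If $t\sees u$, then $b(t)\subseteq b(u)$, and the inclusion is strict for
$u\in\Wit(t,\Box\alpha)$.

\subsection{Computing uniform interpolants for $\GL$}

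The only obstacle to a recursion is a successor with $b(u)=b(t)$. For such a
successor we omit the boxed conjunct, which transitivity will restore.

\begin{definition}\label{def:GL}
Put $E_t:=C_t\wedge B_t$, where
\[
C_t:=\lambda_t\wedge\bigwedge_{\Box\alpha\in S\setminus t}\Diamond
\bigvee_{u\in\Wit(t,\Box\alpha)}E_u,\qquad\quad
B_t:=\Box\bigvee_{t\sees u}E^t_u,
\]
and where $E^t_u$ stands for $C_u$ if $b(u)=b(t)$, and for $E_u$ otherwise.
\end{definition}

This is a recursion on the set $b=b(t)$, with larger sets first. For each $b$
we define all the $C_t$, and then all the $B_t$ and $E_t$. Note that $B_t$
depends only on $b(t)$.

\subsection{Semantic correctness proof}

\begin{theorem}\label{thm:GL}
The logic $\GL$ and the calculus $\GLS$ have the uniform interpolation
property.
\end{theorem}
\begin{proof}
We prove (D1) along the recursion. Fix $b$. Every world whose type $t$ has
$b(t)=b$ forces $C_t$, by~\eqref{eq:wit} and the induction hypothesis. It also
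forces $B_t$. Indeed, any $R$-successor has a type $u$ with $t\sees u$. That
successor forces $C_u$ if $b(u)=b$, as just shown, and it forces $E_u$
otherwise, by the induction hypothesis.

Conditions (D3) and (D5) are read off from $C_t$. For (D4), let $w\Vdash E_t$
and $wRv$. Then $v\Vdash E^t_u$ for some $u$ with $t\sees u$. If
$b(u)\ne b(t)$, we are done. Otherwise $v\Vdash C_u$, and the boxed formula
$B_u=B_t$ passes from $w$ to $v$ by transitivity. So $v\Vdash E_u$.\qed
\end{proof}

\section{Intuitionistic strong L\"ob $\iSL$}\label{sec:iSL}

We now turn to the main case. Both relations on types are contained in
$\subseteq$, so we can use recursion on the number of formulas missing from a
type.

\subsection{Computing uniform interpolants for $\iSL$}

For $\alpha\to\beta\in S\setminus t$, put
$\Wit(t,\alpha\to\beta):=\{u\supseteq t\mid\alpha\in u,\ \beta\notin u\}$. Call
$\chi\in S\setminus t$ a \emph{demand} of $t$ if it is a boxed formula, or an
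implication whose antecedent is not in $t$. For a demand $\chi$, every member
of $\Wit(t,\chi)$ is a proper superset of $t$. We abbreviate
\[
N(t,\chi):=\bigwedge_{u\in\Wit(t,\chi)}(E_u\to A_u).
\]

\begin{definition}\label{def:iSL}
By recursion on $|S\setminus t|$, with $\alpha\to\beta$ and $\Box\alpha$ ranging
over the demands of $t$, put
\begin{align*}
A_t&:=\bigvee_{q\in Q\setminus t}q\ \vee\
\bigvee_{\alpha\to\beta}N(t,\alpha\to\beta)\ \vee\
\bigvee_{\Box\alpha}\Box N(t,\Box\alpha),\\
E_t&:=\bigwedge_{q\in Q\cap t}q\ \wedge\
\Bigl(A_t\to\bigvee_{u\supsetneq t}E_u\Bigr)\ \wedge\
\Box\bigvee_{t\sees u}E_u,
\end{align*}
where the last conjunct of $E_t$ is omitted if $t\sees t$.
\end{definition}

When the last conjunct is present, $t\sees u$ implies $u\supsetneq t$. So the
recursion is well founded.

\subsection{Semantic correctness proof}

\begin{theorem}\label{thm:iSL}
The logic $\iSL$ and the calculus $\GiSL$ have the uniform interpolation
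property.
\end{theorem}
\begin{proof}
Unfolding the definition of forcing, $w\nVdash A_t$ says exactly that:
\begin{enumerate}
\item[(i)] $w$ forces no variable in $Q\setminus t$;
\item[(ii)] for each demand $\alpha\to\beta$, some $v\ge w$ fits a member of
$\Wit(t,\alpha\to\beta)$;
\item[(iii)] for each demand $\Box\alpha$, some $v$ with $wRv$ fits a member of
$\Wit(t,\Box\alpha)$.
\end{enumerate}

(D1). Assume inductively that every world whose type properly contains $t$ fits
its type. Let $w$ have type $t$. Then (i) is clear. For (ii), take $v\ge w$
forcing $\alpha$ but not $\beta$, and for (iii), take $v$ from~\eqref{eq:wit}.
In both cases $v$ fits its type by the induction hypothesis. So no world of
type $t$ forces $A_t$.

Next, $w$ forces the variables in $t$. If $v\ge w$ forces $A_t$, then its type
$u\supseteq t$ differs from $t$, as just shown, so $v\Vdash E_u$ by the
induction hypothesis. If $t\sees t$ fails, then each $R$-successor of $w$ has a
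type $u\ne t$ with $t\sees u$, and so forces $E_u$. Thus $w\Vdash E_t$.

(D2). Let $w\Vdash E_t$, and choose a maximal $u\supseteq t$ with
$w\Vdash E_u$. If $w$ forced $A_u$, the middle conjunct of $E_u$ would
contradict maximality. So $w$ fits $u$.

Now let $w$ fit $t$. Condition (D3) follows from (i) and the first conjunct of
$E_t$. For (D4), use the last conjunct if it is present. If it is not, take
$u=t$: since $wRv$ implies $w\le v$, we have $v\Vdash E_t$. Condition (D5)
follows from (iii). Condition (D6) follows from (ii) if $\alpha\notin t$, and
holds with $v=w$ and $u=t$ if $\alpha\in t$.\qed
\end{proof}

\begin{remark}
If $\phi$ contains no $\Box$, then $t\sees t$ for all $t$, and no $\Box$ occurs
in the interpolants. With $R$ ignored, the argument is a proof of Pitts'
theorem for $\IL$.
\end{remark}

\begin{remark}
The three constructions are algorithms, and they involve no test of
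provability. If $|S|=n$, there are at most $2^n$ types, and each defining
equation has $O(n2^n)$ connectives. For $\K$ there are at most $n$ rounds. When
repeated subformulas are shared, the interpolants thus have size $2^{O(n)}$.
\end{remark}

\subsection{Extension to $\iGL$}\label{sec:iGL}

The two recursions combine to handle $\iGL$, which has the modal axioms of
$\GL$ over $\IL$. Fact~\ref{fact:kripke} holds for $\iGL$ with the models in
which $R$ is transitive and irreflexive~\cite{Iem01}. Take types, $\sqsubseteq$
and demands as for $\iSL$, and take $\sees$ as for $\GL$. Then~\eqref{eq:wit}
and Lemmas~\ref{lem:product} and~\ref{lem:quant} hold with the same proofs.

Let $E^t_u$ and $B_t$ be as in Definition~\ref{def:GL}. Let $A_t$ be as in
Definition~\ref{def:iSL}, with $E^t_u$ in place of $E_u$ inside $N(t,\chi)$, and
put
\[
C_t:=\bigwedge_{q\in Q\cap t}q\wedge
\Bigl(A_t\to\bigvee_{u\supsetneq t}E^t_u\Bigr),\qquad E_t:=C_t\wedge B_t.
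\]
Each type $u$ mentioned in the equations for $A_t$ and $C_t$ has
$b(u)\supsetneq b(t)$, or else has $b(u)=b(t)$ and $u\supsetneq t$. So we may
treat larger sets $b$ first. For each $b$ we define $A_t$ and $C_t$ by
recursion on $|S\setminus t|$, and then $B_t$ and $E_t$.

\begin{theorem}
The logic $\iGL$ has the uniform interpolation property.
\end{theorem}
\begin{proof}
We prove (D1) along the recursion. For fixed $b$, we first show by induction on
$|S\setminus t|$ that each world of type $t$, with $b(t)=b$, refutes $A_t$ and
forces $C_t$. For every $u$ mentioned in their equations, the two induction
hypotheses say that worlds of type $u$ force $E^t_u$ and refute $A_u$. This is
all that the proof of Theorem~\ref{thm:iSL} uses for $A_t$ and the first two
conjuncts of $E_t$. Then $B_t$ follows as in the proof of Theorem~\ref{thm:GL}.

Suppose $w\Vdash E_t$. The set $X:=\{v\mid w\le v\text{ or }wRv\}$ is closed
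under $\le$ and $R$, and the boxed formula $B_t$ holds throughout $X$. Since
$B_u=B_t$ when $b(u)=b(t)$, the formulas $E^t_u$ and $E_u$ agree on $X$. At any
world forcing $E_t$, we may therefore erase the superscripts in the equations
for $A_t$, $C_t$ and $B_t$. Now (D4) is given by $B_t$, and (D2), (D3), (D5) and
(D6) follow exactly as in the proof of Theorem~\ref{thm:iSL}.\qed
\end{proof}

\section{Conclusion and future work}

We have derived uniform interpolation for $\K$, $\GL$ and $\iSL$, and for their
sequent calculi, from one product construction and a short recursive definition
for each logic. The same argument covers $\IL$ and $\iGL$.

A natural next step is to mechanise the proof and to compare its output with
that of the verified programs of~\cite{FGGS24}. Our algorithms enumerate all
types, so they may well be slower on small inputs. Another question is whether
the method can keep track of the polarity of variables, which would give
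uniform Lyndon interpolation for $\iSL$ and $\iGL$.

\end{document}
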